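\documentclass{amsart}
\usepackage{amssymb,esint}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\HS{\R^{n+1}_+}
\newcommand\E{\mathbb{E}}
\newcommand\1{\mathbf{1}}
\newcommand\B{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\Ex{\mathcal{E}}
\newcommand\TT{\mathcal{T}}
\newcommand\dd{\mathfrak{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Neumann problem with $t$-dependent coefficients]{The Neumann problem for higher order elliptic equations under a Carleson condition in the vertical direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove well posedness of the $L^p$ Neumann problem in the half-space for self-adjoint elliptic operators of any order whose coefficients are merely measurable in the horizontal variables and may depend on the vertical variable~$t$. The vertical oscillation is controlled by a Carleson measure through a modulus $\omega$ with $\int_0^\infty\omega(h)h^{-3/2}\,dh$ small. The coefficients need not be close to $t$-independent ones, and the range of $p$ is the one known in the $t$-independent case. Convergence of the integral at zero is necessary, in every dimension and for every order.
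\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Neumann problem in $\HS=\R^n\times(0,\infty)$, $n\ge1$, with boundary data in $L^p(\R^n)$, for operators
\begin{equation}
L_Au=(-1)^m\sum_{|\alpha|=|\beta|=m}\partial^\alpha(A_{\alpha\beta}\,\partial^\beta u),\qquad m\ge1.
\end{equation}
Barton, Hofmann and Mayboroda \cite{BHM18} proved well posedness for $p=2$ when $A=A(x,t)$ is self-adjoint, satisfies a boundary ellipticity condition, and does not depend on~$t$. We replace the last hypothesis by a scale invariant condition on the oscillation of $A$ in~$t$. No regularity in $x$ is assumed.

We keep the other hypotheses of \cite{BHM18}. A measurable matrix $A$ is \emph{admissible} if each slice $B=A(\cdot,t)$ is self-adjoint and satisfies $\|B\|_\infty\le\Lambda$ and
\begin{equation}\label{elliptic}
\langle\nabla^m\varphi(\cdot,0),B\nabla^m\varphi(\cdot,0)\rangle_{\R^n}\ge\lambda\|\nabla^m\varphi(\cdot,0)\|_{2}^2
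\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}).
\end{equation}
Here $0<\lambda<\Lambda$ are fixed. We say that $u$ solves the Neumann problem with data $g=(g_\gamma)_{|\gamma|=m-1}$ if $\nabla^mu$ is integrable on bounded subsets of $\HS$ and
\begin{equation}\label{neumann}
\langle\nabla^m\varphi,A\nabla^mu\rangle_{\HS}=\langle\nabla^{m-1}\varphi(\cdot,0),g\rangle_{\R^n}
\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}).
\end{equation}
If $g\in\dot H^{-1/2}$, then up to polynomials of degree $m-1$ there is exactly one solution with $\nabla^mu\in L^2(\HS)$, the \emph{energy solution}.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Put
\[\|\omega\|=\int_0^\infty\omega(h)\,h^{-3/2}\,dh.\]
Our condition is that there is a positive measure $\mu$ on $\HS$, with $\mu(Q\times(0,\ell(Q)])\le|Q|$ for all cubes $Q\subset\R^n$, such that for all $0<s<t$ and almost every~$x$,
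\begin{equation}\label{V}
|A(x,t)-A(x,s)|\le\omega\biggl(\int_{s\le r\le t,\ |y-x|_\infty<r/2}\frac{d\mu(y,r)}{r^n}\biggr).
\end{equation}
Let $N$ be the nontangential maximal function formed with $L^2$ averages (see Section~\ref{sec:dfn}). Our main result is as follows.

\begin{thm}\label{main}
There is an $\varepsilon>0$, depending only on $m$, $n$, $\lambda$ and $\Lambda$, with the following property. Let $A$ be admissible and satisfy \eqref{V} with $\|\omega\|\le\varepsilon$. More generally, let $(0,\infty)$ be divided into finitely many intervals~$I$, and let $A$ agree with a matrix of this kind on each slab $\R^n\times I$.

Then there is a $\delta>0$ such that if
\begin{equation}\label{range}
\max\Bigl(1,\frac{2n}{n+2}-\delta\Bigr)<p<2+\delta
\end{equation}
and $g\in L^p(\R^n)$, the problem \eqref{neumann} has a solution with
\begin{equation}\label{estimate}
\|N(\nabla^mu)\|_{p}\le C\|g\|_{p}.
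\end{equation}
It is unique, up to polynomials of degree $m-1$, among solutions with $N(\nabla^mu)\in L^p$. It is the energy solution if also $g\in L^2\cap\dot H^{-1/2}$. For $p=2$ it satisfies in addition
\[\int_0^\infty\!\!\int_{\R^n}|\nabla^mu(x,2t)-\nabla^mu(x,t)|^2\,\frac{dx\,dt}t\le C\|g\|_2^2.\]
The number $\delta$ depends only on $m$, $n$, $\lambda$, $\Lambda$ and the number of intervals, and $C$ depends on these and on~$p$.
\end{thm}

The last estimate replaces the area integral estimate for $\nabla^m\partial_tu$ in \cite{BHM18}; this derivative need not be a function here.

Coefficients independent of $t$ correspond to $\omega=0$. If
\[\sup_{|z-x|_\infty<t/2}|\partial_tA(z,t)|\,dx\,dt\]
is a Carleson measure of norm $\kappa$, then \eqref{V} holds with $\omega(h)=\min(\kappa h,2\Lambda)$, and the theorem applies when $\kappa$ is small. It also applies to admissible matrices
\[A(x,t)=\widetilde A\bigl(x,\kappa\log(|x|+t)\bigr),\]
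where $\kappa$ is small and $\widetilde A$ is uniformly H\"older continuous of order greater than $1/2$ in its second variable; take $d\mu=c\,dx\,dt/(|x|+t)$. Such an $A$ may oscillate with large amplitude infinitely often as $(x,t)\to0$.

When the oscillation is controlled uniformly in $x$, no smallness is needed.

\begin{cor}\label{global}
Let $A$ be admissible, and suppose that
\begin{equation}\label{G}
\|A(\cdot,t)-A(\cdot,s)\|_\infty\le\omega(\vartheta(t)-\vartheta(s)),\qquad0<s<t,
\end{equation}
for a nondecreasing $\vartheta:(0,\infty)\to[0,1]$ and a modulus with $\int_0^1\omega(h)h^{-3/2}\,dh<\infty$. Then $A$ satisfies the hypotheses of Theorem~\ref{main}.
\end{cor}

This covers all admissible $A$ for which $t\mapsto A(\cdot,t)\in L^\infty$ has finite $q$-variation for some $q<2$. The integral condition cannot be weakened in either result.

\begin{thm}\label{sharp}
Let $m,n\ge1$ and $0<\eta<1$, and let $\omega$ be a modulus with $\int_0^1\omega(h)h^{-3/2}\,dh=\infty$. There is a real diagonal matrix $A$ with $|A-I|\le\eta$ that satisfies \eqref{G}, and hence \eqref{V}, such that for no $p\in(1,\infty)$ do the energy solutions satisfy \eqref{estimate} with $C$ independent of~$g$.
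\end{thm}

We now review earlier work. For $m=1$ and real symmetric coefficients independent of the transverse variable, the Neumann problem was solved by Kenig and Pipher \cite{KP93}. Some transverse regularity is necessary \cite{CFK81}. The classical hypothesis is that $A(x,t)-A(x,0)$ satisfies a square Dini condition \cite{FJK84} or a small square Carleson condition \cite{KP95,AA11,HMM15}. A second hypothesis, which forces regularity in $x$, is a small Carleson condition on $t|\nabla A|^2$ \cite{DPR17}. For nonsymmetric coefficients, smallness cannot be dropped from either Carleson condition \cite{Mou26}. The conditions closest to \eqref{V} are those of Ulmer \cite{Ulm23,Ulm25}, who studied the Dirichlet and regularity problems for real second order equations under $L^1$ conditions on $\partial_tA$ alone. The integral $\int_0^1\omega(h)h^{-3/2}\,dh$ occurs in a different problem, that of nonautonomous maximal regularity \cite{HO15}.

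For $m\ge2$, the theorem of \cite{BHM18} was supplemented with nontangential estimates in \cite{BHM}, and extended to a range of the form \eqref{range} by Barton \cite{BarW,BarL}. These papers all assume $t$-independence.

Our proof freezes the coefficients at the height of each Whitney box and uses Green's formula for the frozen operator. From the $t$-independent theory we need only $L^2$ square function and trace estimates. As in the solution of the Kato problem (see \cite{AAM10}), the frozen potentials reduce to their action on constants. This action is holomorphic in the coefficients, which permits a chaining argument in the spirit of Young's integral \cite{You36}. The Rellich estimates of the different frozen operators are then combined using the random dyadic grids of \cite{NTV03}. Condition \eqref{V} controls $A$ in cones; we do not know whether small $q$-variation along individual vertical lines would suffice.

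Sections~\ref{sec:dfn} and~\ref{sec:known} contain notation and known results. Sections~\ref{sec:frozen} and~\ref{sec:rellich} treat frozen coefficients, and Section~\ref{sec:vary} lets them vary. Theorem~\ref{main} and Corollary~\ref{global} are proved in Section~\ref{sec:proof}, and Theorem~\ref{sharp} in Section~\ref{sec:sharp}.

\section{Definitions}\label{sec:dfn}

Unless otherwise stated, $C$ depends only on $m$, $n$, $\lambda$ and $\Lambda$.

\subsection{Arrays, traces and energy solutions}
For arrays indexed by multiindices, $\langle F,G\rangle_\Omega=\int_\Omega\sum_\alpha\overline{F_\alpha}G_\alpha$. The subscripts $\pm$ refer to $\R^{n+1}_\pm$. The space $\dot W^2_m(\Omega)$ consists of the functions with $\nabla^mu\in L^2(\Omega)$, modulo polynomials of degree $m-1$. Restrictions of $C_0^\infty(\R^{n+1})$ functions are dense in $\dot W^2_m(\HS)$.

For $u\in\dot W^2_m(\HS)$ let $\Tr u=\nabla^{m-1}u(\cdot,0)$. Let $\Tr'u$ be the array of boundary values of the $\partial^\alpha u$ with $|\alpha|=m$ and $\alpha_{n+1}<m$. These are first derivatives of components of $\Tr u$, so $\|\Tr'u\|_{\dot H^{-1/2}}\le C\|\nabla^mu\|_2$. They are the distributional limits of $\fint_0^\tau\partial^\alpha u\,dt$, so
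\begin{equation}\label{trace}
\|\Tr'u\|_2^2\le\liminf_{\tau\to0}\fint_0^\tau\|\nabla^mu(\cdot,t)\|_2^2\,dt.
\end{equation}

Let $A$ be admissible, $g\in L^2\cap\dot H^{-1/2}$ and $F,\Psi\in L^2(\HS)$. By \eqref{elliptic} and the Lax--Milgram lemma there is a unique $u\in\dot W^2_m(\HS)$ with
\begin{equation}\label{energy}
\langle\nabla^m\varphi,A\nabla^mu\rangle_+=\langle\Tr\varphi,g\rangle_{\R^n}+\langle\nabla^m\varphi,F+A\Psi\rangle_+
\quad\text{for all }\varphi\in\dot W^2_m(\HS).
\end{equation}
We call it the energy solution with data $(g,F,\Psi)$.

For a cube $Q$ of side $\ell(Q)$ put $T(Q)=Q\times(0,\ell(Q)]$ and $W(Q)=Q\times(\ell(Q)/2,\ell(Q)]$. We call $u$ a \emph{null solution} in $T(Q)$ if $\nabla^mu\in L^2(T(Q))$ and $\langle\nabla^m\varphi,A\nabla^mu\rangle_+=0$ for all $\varphi\in C_0^\infty(\R^{n+1})$ that vanish in $\HS\setminus T(Q)$. Hardy's inequality in $t$ and the Poincar\'e inequality in $W(Q)$ give
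\begin{equation}\label{poincare}
\inf_c\|U-c\|_{L^2(T(Q))}\le C\|t\nabla U\|_{L^2(T(Q))}.
\end{equation}

\subsection{Dyadic cubes and function spaces}
A \emph{grid} is obtained from the standard dyadic cubes by translating those of side $2^j$ by $\sum_{i<j}2^i\nu_i$, where $\nu_i\in\{0,1\}^n$. Sums over cubes refer to a fixed grid, and no constant depends on the choice of grid. Put
\[|f|_Q=\Bigl(\fint_{W(Q)}|f|^2\Bigr)^{1/2},\qquad f_Q=\fint_{W(Q)}f,\qquad Nf(x)=\sup_{Q\ni x}|f|_Q.\]
The $L^p$ norm of $Nf$ is comparable to that of the maximal function of \cite{KP93}; see \cite{HR13}. With $f^\sharp(x,t)=f(x,2t)-f(x,t)$, let
\begin{gather*}
\|F\|_Y^2=\int_{\HS}|F|^2\,\frac{dx\,dt}t\approx\sum_Q|Q|\,|F|_Q^2,\\
\|f\|_X=\|Nf\|_2+\|f^\sharp\|_Y,\qquad
\|H\|_Z=\bigl\|\sup_t|H(\cdot,t)|\bigr\|_2+\|t\nabla H\|_Y.
\end{gather*}
We use without comment the elementary bounds
\[\|NF\|_2\le C\|F\|_Y,\qquad\|H^\sharp\|_Y\le C\|H\|_Z,\qquad\int_0^\tau\|f(\cdot,t)\|_2^2\,dt\le C\tau\|Nf\|_2^2.\]
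The Carleson norm of a nonnegative sequence is $\|a\|_{\mathrm C}=\sup_R|R|^{-1}\sum_{Q\subseteq R}|Q|a_Q$. Carleson's lemma states that $\sum_Q|Q|a_Qc_Q^2\le\|a\|_{\mathrm C}\int\sup_{Q\ni x}c_Q^2\,dx$.

We also need weights and averages with tails:
\[w_Q(x)=\Bigl(1+\frac{\dist(x,Q)}{\ell(Q)}\Bigr)^{n+2},\qquad
[F]_Q^2=\frac1{\ell(Q)^{n+1}}\sum_{k\ge0}2^{-k(2n+4)}\int_{T(2^kQ)}|F|^2.\]

\begin{lem}\label{tails}
We have
\begin{equation}\label{generation}
\sum_{\ell(Q)=2^j}|Q|[F]_Q^2\le C\int_{\HS}|F|^2\,2^{-j}(1+2^{-j}t)^{-n-4}\,dx\,dt,
\end{equation}
and
\[\sum_Q|Q|[F]_Q^2\le C\|F\|_Y^2,\qquad
\sum_Q|Q|[H-H_Q]_Q^2+\int\sup_{Q\ni x}[H]_Q^2\,dx\le C\|H\|_Z^2.\]
\end{lem}

\begin{proof}
The cubes $2^kQ$ with $\ell(Q)=2^j$ have overlap $2^{kn}$. This gives \eqref{generation}, and summing in $j$ gives the second bound. By \eqref{poincare},
\[\|H-H_Q\|^2_{L^2(T(2^kQ))}\le C2^{k(n+1)}\|t\nabla H\|^2_{L^2(T(2^kQ))}.\]
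So the same computation, with $-3$ in place of $-n-4$, bounds $\sum|Q|[H-H_Q]_Q^2$. Finally, $[H]_Q\le C\fint_Q\sup_t|H|+[H-H_Q]_Q$, and we apply the maximal theorem.
\end{proof}

\section{Known results}\label{sec:known}

Let $\B$ be the convex set of $t$-independent admissible matrices. Let $\B'$ be the set of complex $t$-independent matrices at $L^\infty$ distance less than $\lambda/2$ from~$\B$. Every $B\in\B'$ satisfies G\aa rding's inequality in $\R^{n+1}$ with constant $\lambda/2$. The Newton potential $\Pi^BF$ and the single layer potential $\mathcal S^Bg$ are the elements of $\dot W^2_m(\R^{n+1})$ such that, for all $\varphi\in\dot W^2_m(\R^{n+1})$,
\[\langle\nabla^m\varphi,B\nabla^m\Pi^BF\rangle=\langle\nabla^m\varphi,F\rangle,\qquad
\langle\nabla^m\varphi,B\nabla^m\mathcal S^Bg\rangle=\langle\Tr\varphi,g\rangle_{\R^n}.\]
The following results hold for all $B\in\B'$.

\begin{lem}[Caccioppoli inequality, \cite{Bar16}]
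If $L_Bv=0$ in a ball $U$ of radius $2r$, and $U'$ is the concentric ball of radius $r$, then $\|\nabla^mv\|_{L^2(U')}\le Cr^{-1}\|\nabla^{m-1}v\|_{L^2(U)}$.
\end{lem}

Since $\partial_tv$ is again a solution, iteration gives
\begin{equation}\label{cacc}
\|\partial_t^i\nabla^mv\|_{L^2(U')}\le C_ir^{-i}\|\nabla^mv\|_{L^2(U)}.
\end{equation}

\begin{thm}[\cite{BHM17,BHM19a}]\label{square}
For $g\in\dot H^{-1/2}$,
\[\int_{\R^{n+1}}|\nabla^m\partial_t\mathcal S^Bg|^2|t|\le C\|g\|_2^2,\qquad
\int_{\R^{n+1}}|\nabla^m\mathcal S^Bg|^2|t|\le C\|g\|_{\dot H^{-1}}^2.\]
\end{thm}

\begin{thm}[{\cite{BHM19b}; see \cite[Section~3.3]{BHM18}}]\label{traces}
Let $v\in\dot W^2_m(\R^{n+1}_-)$ satisfy $L_Bv=0$ and $S^2=\int_{\R^{n+1}_-}|\nabla^m\partial_tv|^2|t|<\infty$. Then $\|\Tr'v\|_2\le CS$, and
\[|\langle\nabla^m\varphi,B\nabla^mv\rangle_-|\le CS\|\Tr\varphi\|_2\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}).\]
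\end{thm}

\section{Potentials with frozen coefficients}\label{sec:frozen}

Let $K=2n+5$. For $V$ defined in $\R^{n+1}$ and smooth in $t$ for $t<0$, define $DV=(D_1V,D_2V,D_3V)$ in $\HS$ by
\[D_1V(t)=V(t)-\sum_{i<K}\frac{(2t)^i}{i!}(\partial_t^iV)(-t),\quad
D_2V=(D_1V)^\sharp,\quad D_3V(t)=t^K(\partial_t^KV)(-t).\]
If $V=0$ for $t<0$, then $DV=(V,V^\sharp,0)$. For $B\in\B'$, and for arrays $F$ and pairs of arrays $H=(H^1,H^2)$ in $\HS$, extended by zero, put
\[\Theta^BF=D\nabla^m\Pi^BF,\qquad\CC^BH=\Theta^B(H^1-BH^2).\]
Subscripts $1,2,3$ denote their three components.

\begin{lem}\label{decay}
Let $B,B'\in\B'$ and $j\ge0$. Then $|\Theta^BF|_Q\le C[F]_Q$, and
\begin{align}
|\Theta^BF|_Q&\le C2^{-j(n+3)}[F]_Q&&\text{if $F=0$ in $T(2^jQ)$},\label{far}\\
|\CC^BH-\CC^{B'}H|_Q&\le C2^{-j(n+3)}[H]_Q&&\text{if $B=B'$ in $2^jQ$}.\label{locality}
\end{align}
\end{lem}

\begin{proof}
Let $V=\nabla^mv\in L^2(\R^{n+1})$ and $\ell=\ell(Q)$. If $L_Bv=0$ in $\R^{n+1}_-$, then $\|DV\|_{L^2(W(Q))}\le C\|V\|_2$ by \eqref{cacc}. If instead $L_Bv=0$ in $2^kQ\times(-2^k\ell,2^k\ell)$ with $k\ge2$, then Taylor's formula and \eqref{cacc} give
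\begin{equation}\label{taylor}
\|DV\|_{L^2(W(Q))}\le C\ell^K\|\partial_t^KV\|_{L^2(Q\times(-2\ell,2\ell))}\le C2^{-kK}\|V\|_2.
\end{equation}
Split $F$ into its restrictions to $T(4Q)$ and to the sets $T(2^{k+1}Q)\setminus T(2^kQ)$, $k\ge2$. Since $\|F\|_{L^2(T(2^kQ))}\le2^{k(n+2)}\ell^{(n+1)/2}[F]_Q$, the first two bounds follow.

For \eqref{locality} we may assume $j\ge2$. By \eqref{far} we may also assume that $H$ vanishes outside $T(2^jQ)$. Then $F=H^1-BH^2=H^1-B'H^2$, and \eqref{taylor} applies to $v=\Pi^BF-\Pi^{B'}F$ with $k=j$.
\end{proof}

These bounds extend $\Theta^B$ to all $F$ with $[F]_Q<\infty$, in particular to bounded~$F$. We write $\Gamma^B$ for the matrix-valued function such that $\CC^Bc=\Gamma^Bc$ for all constant pairs~$c$.

\begin{lem}\label{carleson}
If $B\in\B'$ and $i=2,3$, then $\sum_{Q\subseteq R}|Q|\,|\Gamma_i^B|_Q^2\le C|R|$.
\end{lem}

\begin{proof}
Let $b\in L^2(\R^n)$, $\tau>0$ and $V=\nabla^m\Pi^B(b(x)\1_{0<t<\tau})$. We claim that
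\begin{equation}\label{step}
\int_{0<|t|<\tau/2}\|\partial_tV(\cdot,t)\|_2^2\,|t|\,dt\le C\|b\|_2^2.
\end{equation}
By linearity and density, assume that only $b_\alpha$ is nonzero and that $\widehat b_\alpha\in C_0^\infty(\R^n\setminus\{0\})$. Write $\alpha=\gamma+e_j$. In each case below, $g$ has the single nonzero component~$g_\gamma$.

If $j=n+1$, let $g_\gamma=b_\alpha$. The definitions give $V(t)=\nabla^m\mathcal S^Bg(t-\tau)-\nabla^m\mathcal S^Bg(t)$. If $j\le n$, let $g_\gamma=\partial_jb_\alpha$. Then $V(t)=-\int_0^\tau\nabla^m\mathcal S^Bg(t-s)\,ds$, so $\partial_tV(t)=\nabla^m\mathcal S^Bg(t-\tau)-\nabla^m\mathcal S^Bg(t)$. In both cases \eqref{step} follows from Theorem~\ref{square}, because $|t|\le|t-\tau|$.

It suffices to estimate $\Theta_i^Bb$ for $b=b(x)$ with $|b|\le1$. By \eqref{far}, the part of $b$ outside $T(8R)$ contributes at most $C(\ell(Q)/\ell(R))^{n+3}$ to $|\Theta_i^Bb|_Q$. To the remaining part we apply \eqref{step} with $\tau=8\ell(R)$. The functions $D_2V$ and $D_3V$ are linear combinations of $V(\pm2t)-V(\pm t)$, $t^k(\partial_t^kV)(-t)$ and $t^k(\partial_t^kV)(-2t)$, with $1\le k\le K$. By \eqref{step} and \eqref{cacc}, their restrictions to $t\le\ell(R)$ have $Y$ norm at most $C|R|^{1/2}$.
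\end{proof}

Since $|\CC_i^BH|_Q\le|\Gamma_i^B|_Q|H_Q|+C[H-H_Q]_Q$, Carleson's lemma and Lemma~\ref{tails} yield
\begin{equation}\label{upper}
\|\CC_i^BH\|_Y\le C\|H\|_Z,\qquad i=2,3.
\end{equation}

\begin{lem}\label{lipschitz}
Let $B,B'\in\B$, and suppose that $|B-B'|\le\kappa w_R$ for a dyadic cube $R$. Then $|\CC^BH-\CC^{B'}H|_R\le C\kappa[H]_R$, and
\[\sum_{Q\subseteq R}|Q|\,|\Gamma_i^B-\Gamma_i^{B'}|_Q^2\le C\kappa^2|R|,\qquad i=2,3.\]
\end{lem}

\begin{proof}
The operator $\nabla^m\Pi^B$ depends holomorphically on $B\in\B'$. By Lemma~\ref{decay}, so does $\CC^BH\in L^2(W(Q))$. Let $\CC'[E]H$ be its derivative in the direction $E$ at a point $\widetilde B$ of the segment from $B$ to $B'$. It suffices to prove the corresponding bounds for $\CC'[E]$ with $E=B'-B$.

Let $E_0=\1_{2R}E$, and $E_k=\1_{2^{k+1}R\setminus2^kR}E$ for $k\ge1$, so that $\|E_k\|_\infty\le C2^{k(n+2)}\kappa$. We apply Cauchy's estimate on the disc $\{\widetilde B+zE_k:|z|\,\|E_k\|_\infty<\lambda/2\}$. For $k=0$, Lemmas~\ref{decay} and~\ref{carleson} give both bounds. If $k\ge1$ and $Q\subseteq R$, then $E_k=0$ in $2^jQ$, where $2^j=2^{k-1}\ell(R)/\ell(Q)$. So by \eqref{locality},
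\[|\CC'[E_k]H|_Q\le C2^{-k}\kappa\,(\ell(Q)/\ell(R))^{n+3}[H]_Q.\]
Likewise $|\CC'[\1_{\R^n\setminus2^kR}E]H|_Q\to0$ as $k\to\infty$. Summing in $k$ completes the proof.
\end{proof}

\section{Green's formula and the Rellich estimate}\label{sec:rellich}

We use a variant of the extension operator of \cite{BHM18}.

\begin{lem}\label{extension}
There is a matrix $\mathsf k\in C_0^\infty(\R^n)$ such that the operator $\Ex$ given by $\widehat{\Ex h}(\xi,t)=\mathsf k(t\xi)\widehat h(\xi)$ has the following property. If $g\in L^2\cap\dot H^{-1/2}$, $u\in\dot W^2_m(\HS)$ and $h=(g,\Tr'u)$, then $\Ex h=(G,\nabla^m\Phi)\in L^2(\HS)$, where
\[\langle\nabla^m\varphi,G\rangle_+=\langle\Tr\varphi,g\rangle_{\R^n}\ \text{ for all }\varphi,\qquad\1_{t>0}(u-\Phi)\in\dot W^2_m(\R^{n+1}).\]
Moreover, $\|\Ex h\|_Z\le C\|h\|_2$ for every $h\in L^2$.
\end{lem}

\begin{proof}
Let $\chi\in C_0^\infty(\R^n)$ equal $1$ near $0$. The vector field $U^\gamma$ with horizontal Fourier transform $((2\pi i)^{-1}\nabla\chi(t\xi),-\chi(t\xi))\,\widehat g_\gamma(\xi)$ is divergence free and has outward normal component $g_\gamma$. Take $G_\alpha=\sum_{\gamma+e_j=\alpha}U^\gamma_j$.

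For $u\in C_0^\infty(\R^{n+1})$, let $u_k=\partial_t^ku(\cdot,0)$ and $\widehat\Phi=\sum_{k<m}t^k\chi(t\xi)\widehat u_k/k!$. Then $u-\Phi$ vanishes to order $m$ at $t=0$. We have $\partial_t^j(t^k\chi(t\xi))=t^{k-j}\chi_{jk}(t\xi)$, where $\chi_{jk}\in C_0^\infty$ vanishes near $0$ if $j>k$. So if $|\beta|=m-j$, we may write $z^\beta\chi_{jk}(z)=\sum_{|\beta'|=m-k}z^{\beta'}\mathsf k_{\beta'}(z)$ with $\mathsf k_{\beta'}\in C_0^\infty$. Thus
\[\xi^\beta\partial_t^j(t^k\chi(t\xi))\,\widehat u_k=\sum_{\beta'}\mathsf k_{\beta'}(t\xi)\,\xi^{\beta'}\widehat u_k,\]
which has the required form. General $u$ follow by density, since $\|\Ex h\|_2\le C\|h\|_{\dot H^{-1/2}}$. The last assertion follows from the maximal theorem and Plancherel's theorem.
\end{proof}

Let $u$ be the energy solution with data $(g,F,\Psi)$, and let $f=\nabla^mu$ and $h=(g,\Tr'u)$. For any $B\in\B$ we have $\1_{t>0}(u-\Phi)=\Pi^B(\1_{t>0}B(f-\nabla^m\Phi))$. By \eqref{energy}, $\Pi^B$ annihilates $\1_{t>0}(A(f-\Psi)-G-F)$. Applying $D\nabla^m$, we obtain the Green's formula
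\begin{equation}\label{green}
\bigl(f-\nabla^m\Phi,\ (f-\nabla^m\Phi)^\sharp,\ 0\bigr)
=\CC^B\Ex h-\CC^B(0,\Psi)+\Theta^B\bigl(F+(B-A)(f-\Psi)\bigr).
\end{equation}

The next lemma is a form of the Rellich estimate of \cite{BHM18}. We prove it with difference quotients, as in \cite{Sav98}, so that no boundary regularity is assumed in advance.

\begin{lem}\label{rellich}
Let $B\in\B$ and $u\in\dot W^2_m(\HS)$. If $|\langle\nabla^m\varphi,B\nabla^mu\rangle_+|\le\kappa\|\Tr\varphi\|_2$ for all $\varphi\in C_0^\infty(\R^{n+1})$, then $\|\Tr'u\|_2\le2\kappa/\lambda$.
\end{lem}

\begin{proof}
Let $\mathfrak b(\varphi,\psi)=\langle\nabla^m\varphi,B\nabla^m\psi\rangle_+$, $u_\tau(x,t)=u(x,t+\tau)$ and $e=\|\nabla^mu\|_{L^2(0<t<\tau)}$. For smooth $\varphi$ we have $\|\Tr(\varphi_\tau-\varphi)\|_2\le\tau^{1/2}\|\nabla^m\varphi\|_{L^2(0<t<\tau)}$. Letting $\varphi\to u$ gives $|\mathfrak b(u_\tau-u,u)|\le\kappa\tau^{1/2}e$. As $B$ is $t$-independent and $\mathfrak b$ is Hermitian and nonnegative,
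\[\lambda e^2\le\mathfrak b(u,u)-\mathfrak b(u_\tau,u_\tau)\le-2\operatorname{Re}\mathfrak b(u_\tau-u,u)\le2\kappa\tau^{1/2}e.\]
Now use \eqref{trace}.
\end{proof}

\begin{lem}\label{boundary}
If $B\in\B$ and $h=(g,\Tr'u)$ is as in Lemma~\ref{extension}, then
\[\|h\|_2\le C\|g\|_2+C\|\CC_3^B\Ex h\|_Y.\]
In particular, $h\in L^2$ whenever the right side is finite.
\end{lem}

\begin{proof}
Let $v=\Pi^B(G-B\nabla^m\Phi)$, a solution in $\R^{n+1}_-$. By \eqref{cacc}, $\|\partial_t^i\nabla^mv(\cdot,t)\|_2\to0$ as $t\to-\infty$. So $K-1$ applications of Hardy's inequality show that the number $S$ in Theorem~\ref{traces} is at most $C\|D_3\nabla^mv\|_Y=C\|\CC_3^B\Ex h\|_Y$. Also,
\[\langle\nabla^m\varphi,B\nabla^m(v+\Phi)\rangle_+=\langle\Tr\varphi,g\rangle_{\R^n}-\langle\nabla^m\varphi,B\nabla^mv\rangle_-.\]
Theorem~\ref{traces} and Lemma~\ref{rellich} now bound both terms of $\Tr'u=\Tr'(v+\Phi)-\Tr'v$.
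\end{proof}

\section{Varying the frozen coefficients}\label{sec:vary}

In this section $A$ is admissible and satisfies \eqref{V} with $\|\omega\|\le1$. By monotonicity of $\omega$,
\[\omega(h)\le\|\omega\|h^{1/2},\qquad\sum_{k\in\mathbb Z}2^{k/2}\omega(2^{-k})\le C\|\omega\|.\]
For dyadic cubes $Q\subseteq R$ put
\[B_Q=A(\cdot,\ell(Q))\in\B,\qquad
a_Q=\frac1{|Q|}\int_{\ell(Q)/2\le r\le2\ell(Q)}\frac{d\mu(y,r)}{w_Q(y)},\qquad
\theta(Q,R)=\sum_{Q\subseteq P\subsetneq R}a_P.\]
Then $\sum_{Q\subseteq R}|Q|a_Q\le C\int_{r\le2\ell(R)}w_R^{-1}\,d\mu\le C|R|$, so $\|a\|_{\mathrm C}\le C$. Since $w_P\le w_Q$ for $P\supseteq Q$, condition \eqref{V} and the concavity of $\omega$ give
\begin{equation}\label{compare}
|B_Q-B_R|\le C\omega(\theta(Q,R))\,w_Q\qquad\text{for }Q\subseteq R.
\end{equation}

\subsection{Upper bounds}

\begin{lem}\label{remainder}
We have $\sum_Q|Q|\,[(B_Q-A)f]_Q^2\le C\|\omega\|^2\|Nf\|_2^2$.
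\end{lem}

\begin{proof}
Let $a_l(x)=a_P$, where $x\in P$ and $\ell(P)=2^l$. Let $c_d=2^{-d}$ for $d\ge0$ and $c_d=2^{(n+3)d}$ for $d<0$. Suppose that $2^{i-1}<t\le2^i$. Then the weight in \eqref{generation} is at most $C2^{-i}c_{j-i}$, and
\[|A(x,2^j)-A(x,t)|^2\le C\|\omega\|^2\sum_{\min(i,j)\le l\le\max(i,j)}a_l(x).\]
Summing \eqref{generation} in $j$, we bound the sum in the lemma by
\[C\|\omega\|^2\sum_{d\in\mathbb Z}c_d\sum_P|P|\,a_P^{(d)}|f|_P^2,\qquad
\text{where }a_P^{(d)}=\sup_Pa_{i+d}\text{ if }\ell(P)=2^i.\]
The Carleson norm of $a^{(d)}$ is at most $C(1+d)$ for $d\ge0$ and at most $C2^{n|d|}$ for $d<0$. Carleson's lemma completes the proof.
\end{proof}

The following chaining argument is where the integral $\|\omega\|$ is needed.

\begin{lem}\label{chain}
For $i=2,3$ and every dyadic cube $R_0$,
\[\sum_{Q\subseteq R_0}|Q|\,|\Gamma_i^{B_Q}-\Gamma_i^{B_{R_0}}|_Q^2\le C\|\omega\|^2|R_0|.\]
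Consequently $\sum_Q|Q|\,|\CC_i^{B_Q}H|_Q^2\le C\|H\|_Z^2$.
\end{lem}

\begin{proof}
For $k\in\mathbb Z$ and $Q\subseteq R_0$, let $\pi_kQ$ be the largest $R$ with $Q\subseteq R\subseteq R_0$ and $\lfloor2^k\theta(R,R_0)\rfloor=\lfloor2^k\theta(Q,R_0)\rfloor$. Then $\pi_k\pi_{k+1}=\pi_k$ and $\theta(Q,\pi_kQ)<2^{-k}$. For very negative $k$ we have $\pi_kQ=R_0$. For large $k$ we have $\theta(Q,\pi_kQ)=0$, and so $B_{\pi_kQ}=B_Q$. Hence
\[\Gamma_i^{B_Q}-\Gamma_i^{B_{R_0}}=\sum_k\bigl(\Gamma_i^{B_{\pi_{k+1}Q}}-\Gamma_i^{B_{\pi_kQ}}\bigr).\]
Fix $k$ and group the cubes $Q$ according to $R=\pi_{k+1}Q$. By \eqref{compare}, $|B_R-B_{\pi_kR}|\le C\omega(2^{-k})w_R$. So by Lemma~\ref{lipschitz},
\[\sum_{Q:\,\pi_{k+1}Q=R}|Q|\,|\Gamma_i^{B_{\pi_{k+1}Q}}-\Gamma_i^{B_{\pi_kQ}}|_Q^2\le C\omega(2^{-k})^2|R|,\]
and the left side vanishes if $R=R_0$. The other cubes $R$ that contain a given point $x$ have distinct positive values of $\lfloor2^{k+1}\theta(R,R_0)\rfloor$. There are therefore at most $2^{k+1}\sum_{x\in P\subseteq R_0}a_P$ of them, and $\sum_{R\ne R_0}|R|\le C2^k|R_0|$.

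By Minkowski's inequality, the square root of the sum in the lemma is at most $C\sum_k2^{k/2}\omega(2^{-k})|R_0|^{1/2}$. This proves the first claim. Together with Lemma~\ref{carleson}, it shows that $|\Gamma_i^{B_Q}|_Q^2$ is a Carleson sequence. The second claim follows as \eqref{upper} did.
\end{proof}

\subsection{A lower bound}
We now prove Lemma~\ref{boundary} with $B_Q$ in place of~$B$.

\begin{lem}\label{lower}
If $\|\omega\|$ is small enough, and if $h=(g,\Tr'u)$ is as in Lemma~\ref{extension} and lies in $L^2$, then
\[\|h\|_2^2\le C\|g\|_2^2+C\sup_{\mathrm{grids}}\sum_Q|Q|\,|\CC_3^{B_Q}\Ex h|_Q^2.\]
\end{lem}

\begin{proof}
\emph{Step 1: removing the compatibility conditions.}
Let $\mathcal V\subset L^2$ consist of the pairs $(0,h')$ with $\widehat{h'}_{(\beta,k)}(\xi)=\xi^\beta c_k(\xi)$ for some functions $c_0,\dots,c_{m-1}$. Pairs $(0,\Tr'v)\in L^2$ with $v\in\dot W^2_m(\HS)$ lie in $\mathcal V$. They are dense in it, as they include all elements with compact spectrum away from~$0$. The orthogonal projection $\mathcal P$ onto $\mathcal V^\perp$ is a Fourier multiplier with a smooth homogeneous symbol $\mathcal P(\xi)$, and $\mathcal Ph=(g,0)$.

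Choose $\psi\in C_0^\infty(0,\infty)$ with $\int|\psi|^2\,dt/t=1$, and let $\Ex_0$ have symbol $\psi(t|\xi|)\mathcal P(\xi)$. Put
\[\widetilde\Ex=(\Ex,\Ex_0),\qquad\TT^B=(\CC_3^B\Ex,\Ex_0).\]
We have $\|\Ex_0\phi\|_Y=\|\mathcal P\phi\|_2$. Applying Lemma~\ref{boundary} to $\phi-\mathcal P\phi$ (by density) and \eqref{upper} to $\Ex\mathcal P\phi$, we obtain
\begin{equation}\label{coercive}
\|\phi\|_2\le C\|\TT^B\phi\|_Y\qquad\text{for all }\phi\in L^2\text{ and }B\in\B.
\end{equation}

\emph{Step 2: almost orthogonality.}
Let $\langle\phi\rangle_Q=\fint_Q\phi$ and $o_Q(\phi)=[\widetilde\Ex(\phi-\langle\phi\rangle_Q)]_Q$. The operator $\widetilde\Ex$ is convolution with the dilates of a Schwartz kernel, and $\Ex_0$ annihilates constants. Therefore
\begin{equation}\label{o}
|\TT^B\phi|_Q\le C|\Gamma_3^B|_Q|\langle\phi\rangle_Q|+Co_Q(\phi),\qquad
|Q|\,o_Q(\phi)^2\le C\int\frac{|\phi|^2}{w_Q}.
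\end{equation}
Let $\Delta_P\phi=\sum_{P'}\1_{P'}(\langle\phi\rangle_{P'}-\langle\phi\rangle_P)$, summed over the children $P'$ of $P$, and let $\Delta_i=\sum_{\ell(P)=2^i}\Delta_P$. We claim that
\begin{equation}\label{ortho}
\sum_{\ell(Q)=2^j}|Q|\,o_Q(\Delta_i\phi)^2\le C2^{-|i-j|}\|\Delta_i\phi\|_2^2.
\end{equation}
If $i\le j$, then $\langle\Delta_i\phi\rangle_Q=0$ and $\|\widetilde\Ex\Delta_i\phi(\cdot,t)\|_2\le C\min(1,2^i/t)\|\Delta_i\phi\|_2$, so \eqref{generation} gives the claim. If $i>j$, then $\Delta_i\phi$ is constant on each $Q$. By \eqref{o}, the left side of \eqref{ortho} is then at most
\[C\int2^{-jn}(1+2^{-j}|z|)^{-n-2}\,\|\Delta_i\phi(\cdot+z)-\Delta_i\phi\|_2^2\,dz,\]
and the squared norm in the integrand is at most $C2^{-i}|z|\,\|\Delta_i\phi\|_2^2$.

\emph{Step 3: random trees.}
Choose the parameters $\nu_i$ of the grid and a number $\sigma\in[0,1)$ independently and uniformly at random. Fix $M\ge1$ and $j_0\in\mathbb Z$. If $\ell(Q)\le2^{j_0}$, give $Q$ the label $\lfloor\sigma+\theta(Q,Q^*)/M\rfloor$, where $Q^*\supseteq Q$ has side $2^{j_0}$. Let $R(Q)$ be the largest cube between $Q$ and $Q^*$ with the same label as $Q$. We call the cubes $R(Q)$ \emph{tops}.

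Then $\theta(Q,R(Q))<M$. Counting labels as in Lemma~\ref{chain}, we see that the tops $R$ inside any dyadic $R_0$ satisfy $\sum|R|\le C|R_0|$. For a fixed grid and $Q\subseteq P\subseteq Q^*$,
\begin{equation}\label{prob}
\operatorname{Prob}_\sigma\{R(Q)\ne R(P)\}\le\theta(Q,P)/M.
\end{equation}

For a top $R$, let $h^R=\sum_{R(P)=R}\Delta_Ph$. Let $\chi_{Q,R}=1$ if $\ell(Q)\le2^{j_0}$ and $R(Q)=R$, and $\chi_{Q,R}=0$ otherwise. Put $h^{Q,R}=h^R-\chi_{Q,R}h$. We apply \eqref{coercive} to $h^R$ with $B=B_R$, and then use \eqref{o}. By orthogonality,
\begin{equation}\label{three}
\|h\|_2^2\le\sum_{i>j_0}\|\Delta_ih\|_2^2+C(\mathrm I+\mathrm{II}+\mathrm{III}),
\end{equation}
where
\begin{gather*}
\mathrm I=\sum_{\ell(Q)\le2^{j_0}}|Q|\,|\TT^{B_{R(Q)}}h|_Q^2,\qquad
\mathrm{II}=\sum_{Q,R}|Q|\,|\Gamma_3^{B_R}|_Q^2|\langle h^{Q,R}\rangle_Q|^2,\\
\mathrm{III}=\sum_{Q,R}|Q|\,o_Q(h^{Q,R})^2.
\end{gather*}
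Below, $o(1)$ denotes a quantity that tends to zero as $j_0\to\infty$. The expectation of the first term in \eqref{three} is $o(1)$.

\emph{Step 4: the terms $\mathrm I$ and $\mathrm{II}$.}
The sequence $|\Gamma_3^{B_Q}-\Gamma_3^{B_{R(Q)}}|_Q^2$ has Carleson norm at most $CM\|\omega\|^2$. Indeed, fix $R_0$ with $\ell(R_0)\le2^{j_0}$. For the cubes with $R(Q)\subseteq R_0$, apply Lemma~\ref{chain} in each top. The remaining cubes $Q\subseteq R_0$ have $R(Q)=R(R_0)$. For these, compare $B_Q$ with $B_{R_0}$ by Lemma~\ref{chain}, and $B_{R_0}$ with $B_{R(R_0)}$ by \eqref{compare} and Lemma~\ref{lipschitz}.

With $H=\Ex h$, Lemma~\ref{lipschitz} also gives
\[|(\CC^{B_Q}-\CC^{B_{R(Q)}})(H-H_Q)|_Q\le C\omega(M)[H-H_Q]_Q.\]
Thus
\[\mathrm I\le C\|g\|_2^2+2\sum_Q|Q|\,|\CC_3^{B_Q}\Ex h|_Q^2+CM\|\omega\|^2\|h\|_2^2.\]

The mean $\langle h^{Q,R}\rangle_Q$ equals $-\langle h\rangle_R$ if $R(Q)=R$. It equals $\langle h\rangle_{R'}-\langle h\rangle_R$ if $Q$ lies in a maximal top $R'\subsetneq R$, and it vanishes if $Q\not\subseteq R$. By Lemma~\ref{carleson}, $\mathrm{II}\le C\sum_{\text{tops }R}|R|\,|\langle h\rangle_R|^2$. By \eqref{prob}, a cube $P$ with $\ell(P)<2^{j_0}$ is a top with probability at most $a_P/M$. So by Carleson's lemma,
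\[\E\,\mathrm{II}\le CM^{-1}\|h\|_2^2+o(1).\]

\emph{Step 5: the term $\mathrm{III}$.}
We have $\mathrm{III}^{1/2}\le\sum_{d\in\mathbb Z}\mathrm{III}_d^{1/2}$, where
\[\mathrm{III}_d=\sum_j\sum_{\ell(Q)=2^j}\sum_R|Q|\,o_Q(\Delta_{j+d}h^{Q,R})^2.\]
By \eqref{ortho}, $\mathrm{III}_d\le C2^{-|d|}\|h\|_2^2$. Write $P\sim Q$ if $R(P)$ and $R(Q)$ are defined and equal. By \eqref{o} we also have
\[\mathrm{III}_d\le C\sum_j\sum_{\ell(Q)=2^j}\sum_{\ell(P)=2^{j+d}}\1_{P\not\sim Q}\int\frac{|\Delta_Ph|^2}{w_Q}.\]
Let $k=\lceil M^{1/2}\rceil$ and $j'=\max(j,j+d)$. The pairs with $\dist(P,Q)>2^{j+k/2}$ contribute at most $C2^{-k}\|h\|_2^2$. The terms with $j'+k>j_0$ have expectation $o(1)$.

For any other pair, condition on $(\nu_i)_{i<j'}$, which determines $P$, $Q$ and $\Delta_Ph$. Except with conditional probability $C2^{-k/2}$, the cubes $P$ and $Q$ have a common ancestor of side $2^{j'+k}$. In that event $P\not\sim Q$ with probability at most $C(k+|d|)/M$, by \eqref{prob} and the bound $a_Q\le C$. Therefore
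\[\E\,\mathrm{III}_d\le C(1+|d|)M^{-1/2}\|h\|_2^2+o(1).\]
Taking the geometric mean of the two bounds and summing in $d$ by dominated convergence, we get $\E\,\mathrm{III}\le CM^{-1/4}\|h\|_2^2+o(1)$.

Finally, take expectations in \eqref{three} and let $j_0\to\infty$. The error terms add up to $C(M^{-1/4}+M\|\omega\|^2)\|h\|_2^2$. They are absorbed if we first take $M$ large and then $\|\omega\|$ small.
\end{proof}

\section{Proofs of the well posedness results}\label{sec:proof}

\subsection{The $L^2$ estimate}
We prove a stronger estimate, which has the advantage that it can be localized.

\begin{thm}\label{poisson}
Let $A$ be as in Theorem~\ref{main}. The energy solution with data $(g,F,\Psi)$ satisfies
\begin{equation}\label{P}
\|\nabla^mu\|_X\le C\dd,\qquad\dd=\|g\|_2+\|F\|_Y+\|\Psi\|_Z,
\end{equation}
where $C$ may depend also on the number of intervals.
\end{thm}

\begin{proof}[Proof for one interval]
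The matrices $A(x,\max(t,\tau))$ are admissible and satisfy \eqref{V}, and their energy solutions converge to $u$ in $\dot W^2_m$ as $\tau\to0$. By Fatou's lemma we may thus assume that $A$ equals some $B\in\B$ for $t\le\tau$.

Let $f=\nabla^mu$, $h=(g,\Tr'u)$ and $H=\Ex h$. For this $B$ we have $F+(B-A)(f-\Psi)\in Y$, because $f,\Psi\in L^2$. The third component of \eqref{green}, together with \eqref{upper} and Lemma~\ref{boundary}, shows that $h\in L^2$. The first component then shows that $Nf\in L^2$, in every grid.

Now use \eqref{green} on $W(Q)$ with $B=B_Q$. With $r_Q=[F+(B_Q-A)(f-\Psi)]_Q$, its three components give
\begin{align*}
|f|_Q&\le C([H]_Q+[\Psi]_Q+r_Q),\\
|f^\sharp|_Q&\le|H^\sharp|_Q+|\CC_2^{B_Q}(H-(0,\Psi))|_Q+Cr_Q,\\
|\CC_3^{B_Q}H|_Q&\le|\CC_3^{B_Q}(0,\Psi)|_Q+Cr_Q.
\end{align*}
By Lemmas~\ref{tails} and~\ref{remainder}, $\sum|Q|r_Q^2\le C\dd^2+C\varepsilon^2\|Nf\|_2^2$. For small $\varepsilon$, the first inequality therefore gives $\|Nf\|_2\le C\|h\|_2+C\dd$. The third inequality and Lemma~\ref{chain} give, in every grid,
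\[\sum_Q|Q|\,|\CC_3^{B_Q}H|_Q^2\le C\dd^2+C\varepsilon^2\|h\|_2^2.\]
So $\|h\|_2\le C\dd$ by Lemma~\ref{lower}, if $\varepsilon$ is small. Hence $\|Nf\|_2\le C\dd$. The second inequality and Lemma~\ref{chain} give $\|f^\sharp\|_Y\le C\dd$.
\end{proof}

\subsection{Localization}
From now on we use the standard grid. In the rest of this section, constants may depend on $p$ and on the number of intervals.

\begin{lem}\label{cutoff}
Let $Q$ be any cube, $\ell=\ell(Q)$ and $U=T(2Q)\setminus T(Q)$. Let $\zeta$ be smooth and real, with $|\nabla^j\zeta|\le C\ell^{-j}$ for $j\le m+1$ and $\nabla\zeta=0$ in $\HS\setminus U$. Suppose that $f=\nabla^mu$ is square integrable on $U\cup\{\zeta\ne0\}$, and that $\langle\nabla^m(\zeta\varphi),Af\rangle_+=0$ whenever $\nabla^m\varphi\in L^2(\HS)$.

Then, for some polynomial $P$ of degree at most $m-1$, the function $\zeta(u-P)$ is the energy solution with data $(0,F,\Psi)$, where $F$ and $\Psi$ vanish outside $T(2Q)$ and
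\[\|F\|_Y^2+\|\Psi\|_Z^2\le C\ell^{-1}\|f\|_{L^2(U)}^2.\]
\end{lem}

\begin{proof}
Choose $P$ by the Poincar\'e inequality in $U$, and let $\Psi=\nabla^m(\zeta(u-P))-\zeta f$. Then $\|\Psi\|_Z^2\le C\ell\|\nabla\Psi\|_2^2\le C\ell^{-1}\|f\|_{L^2(U)}^2$. It remains to represent the functional
\[\mathfrak l(\varphi)=\langle\zeta\nabla^m\varphi,Af\rangle_+=\langle\zeta\nabla^m\varphi-\nabla^m(\zeta\varphi),Af\rangle_+.\]
The first expression is unchanged if a polynomial of degree $m-1$ is added to $\varphi$. The second involves only derivatives of $\varphi$ of order less than $m$. So by the Poincar\'e inequality and \eqref{poincare},
\[|\mathfrak l(\varphi)|\le C\ell^{-1}\|f\|_{L^2(U)}\|t\nabla^m\varphi\|_{L^2(T(2Q))}.\]
By the Riesz representation theorem, $\mathfrak l(\varphi)=\langle\nabla^m\varphi,F\rangle_+$ for some $F$ that vanishes outside $T(2Q)$ and satisfies $\|F/t\|_2\le C\ell^{-1}\|f\|_{L^2(U)}$.
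\end{proof}

Suppose that \eqref{P} holds for $A$, that $Q$ is dyadic, and that $u$ is a null solution in $T(4Q)$. Apply Lemma~\ref{cutoff} to $2Q$, with $\zeta=1$ in $T(2Q)$ and $\zeta=0$ outside $T(3Q)$. We obtain, for $f=\nabla^mu$,
\begin{equation}\label{local}
\|N(\1_{T(Q)}f)\|_2^2+\|\1_{T(Q)}f^\sharp\|_Y^2\le\frac C{\ell(Q)}\int_{T(4Q)}|f|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{poisson} in general]
We use induction on the number of intervals, ignoring those of length zero. Let the lowest interval end at $\tau$. There are matrices $A'$ and $A''$, with fewer intervals, such that $A=A'$ for $t>\tau$ and $A=A''$ for $t<\tau$. Let $f'$ and $f''$ be the $m$th gradients of their energy solutions $u'$ and $u''$ with data $(g,F,\Psi)$. Both satisfy \eqref{P}.

The function $u-u'$ is the energy solution for $A$ with data $(0,(A'-A)(f'-\Psi),0)$. So $\|f-f'\|_2^2\le C\tau\dd^2$. Let $\sigma\in(\tau/8,\tau/4]$ be a power of~$2$. Then $\|\1_{t>\sigma}(f-f')\|_Y\le C\dd$, which controls the contribution of the cubes with $\ell(Q)>\sigma$ to $\|f\|_X$.

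Also $\int_{t<\tau}|f-f''|^2\le C\tau\dd^2$, and $u-u''$ is a null solution for $A''$ in $T(4Q)$ whenever $\ell(Q)=\sigma$. Summing \eqref{local} over these cubes controls the remaining contribution.
\end{proof}

If $R$ is dyadic and $r\le b$, then
\begin{equation}\label{embed}
\sum_{Q\subseteq R,\ \ell(Q)=2^{-j}\ell(R)}|f|_Q^b\le\Bigl(2^{jn}\fint_R(Nf)^r\Bigr)^{b/r}.
\end{equation}
Taking $b=2$ and summing in $j$, we get
\begin{equation}\label{embed2}
\Bigl(\fint_{T(R)}|f|^2\Bigr)^{1/2}\le C_r\Bigl(\fint_R(Nf)^r\Bigr)^{1/r}\qquad\text{for }r>\frac{2n}{n+1}.
\end{equation}

\begin{lem}\label{gehring}
There is an $s>2$ such that if $Q$ is dyadic, $u$ is a null solution in $T(8Q)$, and $f=\nabla^mu$, then
\begin{align}
\Bigl(\fint_QN(\1_{T(Q)}f)^s\Bigr)^{1/s}&\le C\Bigl(\fint_{T(8Q)}|f|^2\Bigr)^{1/2},\label{RH1}\\
\Bigl(\fint_Q(Nf)^s\Bigr)^{1/s}&\le C\Bigl(\fint_{24Q}(Nf)^2\Bigr)^{1/2}.\label{RH2}
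\end{align}
\end{lem}

\begin{proof}
On any dyadic cube $P$ we have $Nf\le N(\1_{T(P)}f)+\inf_PNf$. So \eqref{RH2} follows from \eqref{RH1} and \eqref{embed2}.

Let $\mathcal N=N(\1_{T(8Q)}f)$ and fix $r\in(2n/(n+1),2)$. By \eqref{local} and \eqref{embed2},
\[\Bigl(\fint_P\mathcal N^2\Bigr)^{1/2}\le C\Bigl(\fint_{12P}\mathcal N^r\Bigr)^{1/r}\]
for all dyadic $P$ with $12P\subset3Q$. By covering, the same holds for arbitrary cubes with a larger dilation factor. Gehring's lemma \cite[Chapter~V]{Gia83} gives $s>2$ with $(\fint_Q\mathcal N^s)^{1/s}\le C(\fint_{3Q}\mathcal N^2)^{1/2}$. By \eqref{local} again, $\fint_{3Q}\mathcal N^2\le C\fint_{T(8Q)}|f|^2$.
\end{proof}

\subsection{Existence and uniqueness in $L^p$}
Choose $\delta>0$ so that \eqref{range} implies
\begin{equation}\label{exponents}
\frac{2n}{n+3}<p<s,\qquad\frac1p+\frac1s<1+\frac1n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}: existence]
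The norm $\|Nf\|_p$ controls the integral of $|f|$ over any bounded subset of $\HS$, so \eqref{neumann} passes to limits in this norm. Thus Theorem~\ref{poisson} and density settle the case $p=2$, and $Sg=N(\nabla^mu)$ is a bounded sublinear operator on $L^2$. It suffices to show that $\|Sg\|_p\le C\|g\|_p$ for $g\in L^2\cap L^p$.

By Shen's theorem \cite[Theorem~3.1]{She05}, such an operator is bounded on $L^p$ for $2<p<s$ if there are $c_2>c_1>1$ such that $(\fint_U|Sg|^s)^{1/s}\le C(\fint_{c_1U}|Sg|^2)^{1/2}$ for all balls $U$ and all $g$ that vanish on $c_2U$. This condition follows from \eqref{RH2}.

Let $p<2$. By interpolation we need only a weak type estimate. Given $\tau>0$, let $O$ be the set where the Hardy--Littlewood maximal function of $|g|^p$ exceeds $\tau^p$. Then $|O|\le C\tau^{-p}\|g\|_p^p$. Take a Whitney decomposition of $O$ into dyadic cubes $Q$ such that the cubes $16Q$ have bounded overlap. Let $b_Q=\1_Q(g-\langle g\rangle_Q)$, so that $\fint_Q|b_Q|^p\le C\tau^p$. The function $g-\sum b_Q$ has squared $L^2$ norm at most $C\tau^{2-p}\|g\|_p^p$, and is handled by the $L^2$ bound.

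Let $u_Q$ be the energy solution with data $(b_Q,0,0)$. We claim that
\begin{equation}\label{outside}
\int_{\HS\setminus T(8Q)}|\nabla^mu_Q|^2\le C\tau^2\ell(Q)|Q|.
\end{equation}
Let $\Xi\in L^2$ vanish in $T(8Q)$, and let $v$ have data $(0,\Xi,0)$. Then $\langle\Xi,\nabla^mu_Q\rangle_+=\langle\Tr v,b_Q\rangle_{\R^n}$. Let $U_j$ equal $(\nabla^{m-1}v)_P$ on each dyadic $P\subseteq Q$ of side $2^{-j}\ell(Q)$. Then $U_0$ is constant and $U_j\to\Tr v$ in $L^2(Q)$. By the Poincar\'e inequality, $|U_j-U_{j-1}|\le C\ell(P)\inf_PN(\1_{T(Q)}\nabla^mv)$ on $P$. So by \eqref{RH1},
\[\Bigl(\fint_Q|U_j-U_{j-1}|^{p'}\Bigr)^{1/p'}\le C2^{-j+jn(1/s-1/p')_+}\,\ell(Q)^{(1-n)/2}\|\Xi\|_2.\]
This is summable in $j$ by \eqref{exponents}. Since $b_Q$ has mean zero, \eqref{outside} follows.

Apply Lemma~\ref{cutoff} to $u_Q$ and the cube $8Q$, with $\zeta=0$ in $T(8Q)$ and $\zeta=1$ outside $T(16Q)$. We obtain an energy solution $\tilde u_Q$ with $\nabla^m\tilde u_Q=\nabla^mu_Q$ outside $T(16Q)$. Its data vanish outside $T(16Q)$ and satisfy $\|F\|_Y^2+\|\Psi\|_Z^2\le C\tau^2|Q|$. By bounded overlap and \eqref{P}, every finite sum satisfies
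\[\Bigl\|N\Bigl(\sum\nabla^m\tilde u_Q\Bigr)\Bigr\|_2^2\le C\tau^2|O|.\]
Outside $\bigcup80Q$ this maximal function equals $S(\sum b_Q)$. As $\sum b_Q$ converges in $L^2$, the full sum satisfies $|\{S(\sum b_Q)>\tau\}|\le C|O|$. This is the weak type estimate.
\end{proof}

For uniqueness we need to enlarge the class of test functions.

\begin{lem}\label{test}
Let $1<a,b<\infty$ with $1/a+1/b<1+1/n$. Suppose that $NV\in L^b_{\mathrm{loc}}$ and that $\langle\nabla^m\varphi,V\rangle_+=0$ for all $\varphi\in C_0^\infty(\R^{n+1})$. Then the same holds for every $\varphi$ with bounded support and $N(\nabla^m\varphi)\in L^a$.
\end{lem}

\begin{proof}
Let $\tau\le1$ be a power of $2$. For $\ell(Q)=\tau$, let $c_Q$ be the $L^2$ average of $\nabla^m\varphi$ over $5Q\times(\tau/2,\tau)$. Since $\int_{T(Q)}|V|\le\tau\int_QNV$, the following quantity bounds the integrals that occur below:
\[e_\tau=\tau\sum_{\ell(Q)=\tau}c_Q\int_QNV\le C(\varphi,V)\,\tau^{1-n(1/a-1/b')_+}.\]
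The exponent is positive. As $\int_{\tau/2<t<\tau}|\nabla^m\varphi||V|\le Ce_\tau$, the pairing converges absolutely.

Let $\{\zeta_Q\}$ be a smooth partition of unity adapted to the cubes $2Q$. Let $P_Q$ be the polynomial of degree $m-1$ given by the Poincar\'e inequality for $\varphi$ in $3Q\times(\tau/2,\tau)$. Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. The function
\[\varphi_\tau=\varphi-\chi(t/\tau)\sum_{\ell(Q)=\tau}\zeta_Q\,(\varphi-P_Q)\]
is smooth near the boundary, has bounded support, and has $\nabla^m\varphi_\tau\in L^2$. So it is a legitimate test function. It equals $\varphi$ for $t\ge\tau$. Moreover $|\nabla^m\varphi_\tau|_Q\le Cc_Q$, and $|\nabla^m\varphi_\tau|\le Cc_Q$ in $T(Q)\setminus W(Q)$. Hence $\int_{t<\tau}|\nabla^m\varphi_\tau||V|\le Ce_\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: uniqueness]
Let $u$ solve \eqref{neumann} with $g=0$, and let $f=\nabla^mu$ satisfy $Nf\in L^p$. We first show that $f\in L^2(T)$ for every box $T$. For $n=1$ this is \eqref{embed2}, so let $n\ge2$.

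Let $\zeta\in C_0^\infty(\R^{n+1})$ be real, and let $T$ be a box containing $\HS\cap\operatorname{supp}\zeta$. Let $\Xi\in L^2$ have compact support in $\HS$, and let $v$ be the energy solution with data $(0,\Xi,0)$, normalized so that $\|v\|_{W^{m,2}(T)}\le C_T\|\Xi\|_2$. By Lemma~\ref{gehring}, $N(\nabla^mv)\in L^s_{\mathrm{loc}}$. The Poincar\'e inequality along vertical chains of Whitney boxes controls the lower order derivatives, so $N(\nabla^m(\zeta v))\in L^s$ and $N(\nabla^m(\zeta u))\in L^p$. Two applications of Lemma~\ref{test} give
\[\langle\Xi,\nabla^m(\zeta u)\rangle_+=\langle\nabla^mv,A\nabla^m(\zeta u)\rangle_+-\langle\nabla^m(\zeta v),Af\rangle_+.\]
The terms without derivatives of $\zeta$ cancel.

Let $b=2(n+1)/(n+3)$. Since $p>2n/(n+3)$, \eqref{embed} shows that $tf\in L^2(T)$, and that $\sum|W(Q)|\,|f|_Q^b<\infty$, where we sum over the Whitney boxes that meet~$T$. By \eqref{poincare}, $\nabla^ju\in L^2(T)$ for $j<m$. By Sobolev's inequality, $\|\nabla^jv\|_{L^{b'}(T)}\le C_T\|\Xi\|_2$ for $j<m$. So the remaining terms are bounded by a constant, independent of $\Xi$, times $\|\Xi\|_2$. Thus $\nabla^m(\zeta u)\in L^2$.

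It follows that $u$ is a null solution in every box. So $Nf\in L^s_{\mathrm{loc}}$, and \eqref{RH2} holds for all dyadic cubes. In such a weak reverse H\"older inequality the exponent on the right may be replaced by any positive number \cite{IN85}. Hence $\|Nf\|_{L^s(Q)}\le C|Q|^{1/s-1/p}\|Nf\|_p$. Letting $Q$ increase, we obtain $f=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}]
Condition \eqref{G} implies \eqref{V} with $d\mu=dx\,d\vartheta(t)$ and modulus $\omega(\min(h,1))$. Let $\kappa>0$, and consider the finitely many nonempty intervals $I_i=\vartheta^{-1}([i\kappa,(i+1)\kappa))$. Choose $t_i\in I_i$. Let $A_i=A$ on $\R^n\times I_i$ and $A_i=A(\cdot,t_i)$ elsewhere. Let $\vartheta_i=\vartheta$ on $I_i$, $\vartheta_i=(i-1)\kappa$ below $I_i$, and $\vartheta_i=(i+2)\kappa$ above~$I_i$.

Then the inequality \eqref{G} holds for $A_i$ and $\vartheta_i$. Normalizing $\vartheta_i$, we see that $A_i$ satisfies \eqref{V} with modulus $\omega_\kappa(h)=\omega(3\kappa\min(h,1))$. Finally,
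\[\|\omega_\kappa\|=\sqrt{3\kappa}\int_0^{3\kappa}\omega(h)h^{-3/2}\,dh+2\omega(3\kappa)\to0\quad\text{as }\kappa\to0.\qedhere\]
\end{proof}

\section{Sharpness of the condition}\label{sec:sharp}

As in \cite{CFK81}, the example produces a Riesz product at the boundary. On the torus $\mathbb T^J$, let $\E_j$ denote integration in $y_{j+1},\dots,y_J$, and let $\E=\E_0$ and $d_j=\E_j-\E_{j-1}$. Given positive functions $z_0,\dots,z_J$ on $\mathbb T^J$, put
\[\rho_0=1,\qquad\rho_{j+1}=\rho_j\,\frac{\E_jz_j}{\E_jz_{j+1}}.\]
Thus $\rho_{j+1}$ depends only on $y_1,\dots,y_j$, and $\E_j(\rho_{j+1}z_{j+1}-\rho_jz_j)=0$.

\begin{lem}\label{riesz}
Let $\omega\le1/2$ be a modulus with $\int_0^1\omega(h)h^{-3/2}\,dh=\infty$, and let $p>1$. There are $J$ and real trigonometric polynomials $z_j$ on $\mathbb T^J$, with $z_0=z_J=1$ and $\|z_i-z_j\|_\infty\le\omega(|i-j|/J)$, for which $\|\rho_J\|_p$ is as large as we please.
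\end{lem}

\begin{proof}
Let $s_k$ be the slope of the chord of $\omega$ over $[2^{-k-1},2^{-k}]$, for $k\ge0$, and let $s_{-1}=0$. Put $b_k'=2^{-k}(s_k-s_{k-1})\ge0$. On $[0,1]$, the function $\sum_kb_k'\min(1,2^kh)$ is the piecewise linear interpolant of $\omega$, so it lies between $\omega/2$ and $\omega$. Hence $\sum2^{k/2}b_k'=\infty$. We may therefore choose $b_k\ge0$, finitely many of them nonzero, with
\[\sum_k2^{k/2}b_k=1,\qquad2\sum_kb_k\min(1,2^kh)\le\omega(h)\quad\text{for }0\le h\le1.\]

Let $J\ge16$ be a power of $2$ with $2^{-k}J\ge2$ whenever $b_k\ne0$. For such $k$, divide $\{1,\dots,J\}$ into $2^k$ consecutive blocks of equal length, and let $I_k(j)$ be the block containing~$j$. Let $r_l=\cos2\pi y_l$. We use the bounded products of Salem and Zygmund \cite{SZ47},
\[P_I=\operatorname{Im}\prod_{l\in I}(1+i|I|^{-1/2}r_l).\]
They satisfy $|P_I|\le2$. For $j\in I$ they also satisfy $|d_jP_I|\le2|I|^{-1/2}$ and $\E(r_jP_I)=\frac12|I|^{-1/2}$. Put $z_0=1$ and
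\[z_j=1+\sum_kb_k\dist(2^kj/J,\mathbb Z)\,P_{I_k(j)}.\]
The distance factor vanishes at the right end of each block. So the $k$th term changes by at most $2b_k\min(1,2^k|i-j|/J)$ between the indices $i$ and $j$. This gives $z_J=1$ and the required bound on $z_i-z_j$. In particular $\frac12\le z_j\le\frac32$.

Let $\xi_j=d_jz_j/\E_{j-1}z_j$. Then $M_j=\prod_{l\le j}(1+\xi_l)$ is a martingale, and $M_J=\rho_J$. We have $|\xi_j|\le2J^{-1/2}\le\frac12$. Since $\dist(2^kj/J,\mathbb Z)$ has average $\frac14$ over $j$,
\[\sum_j\E|\xi_j|\ge\frac23\sum_j\E(r_jz_j)=\frac{J^{1/2}}{12}.\]
For $|\xi|\le\frac12$ we have $(1+\xi)^{-1/2}\le1-\xi/2+3\xi^2$ and $(1+\xi)^{1/2}\le1+\xi/2-\xi^2/16$. The first inequality gives $\E M_j^{-1/2}\le e^{12}$. By the Cauchy--Schwarz inequality, it follows that $\sum_j\E(M_{j-1}^{1/2}\xi_j^2)\ge e^{-12}/144$. The second inequality then gives $\E\rho_J^{1/2}\le1-c$, with $c>0$ an absolute constant.

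Now apply this construction to the modulus $\frac12\omega(h/L)$, and concatenate $L$ copies that use successive groups of $J$ variables. The resulting sequence of length $LJ$ obeys the bound in the lemma. The function $\rho_{LJ}$ is a product of $L$ independent copies of $\rho_J$, so $\E\rho_{LJ}=1$ and $\E\rho_{LJ}^{1/2}\le(1-c)^L$. By H\"older's inequality, $\|\rho_{LJ}\|_p\to\infty$ as $L\to\infty$.
\end{proof}

Let $\nu$ be a large power of $2$. For a function $G$ on $\mathbb T^J$, put
\[G^\nu(x)=G(\nu^2x_1,\nu^4x_1,\dots,\nu^{2J}x_1).\]
Let $t_j=\nu^{-2j-1}$, and let $j(t)$ be the number of $i\in\{0,\dots,J-1\}$ with $t\le t_i$. Let $e$ be the unit array corresponding to $\partial_1^m$. Let $A_\nu$ be the identity matrix with the diagonal entry corresponding to $e$ replaced by $1/z_{j(t)}^\nu(x)$.

\begin{lem}\label{transfer}
There are $c>0$ and an array $g$ with $\widehat g\in C_0^\infty(\R^n\setminus\{0\})$, depending only on $m$ and $n$, with the following property. If the $z_j$ are as in Lemma~\ref{riesz} and $1<p\le2$, then the energy solutions $u_\nu$ for $A_\nu$ with data $g$ satisfy
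\[\liminf_{\nu\to\infty}\|N(\nabla^mu_\nu)\|_{L^p([0,1]^n)}\ge c\|\rho_J\|_p.\]
\end{lem}

\begin{proof}
At $\xi=(1,0,\dots,0)$, the polynomial $\zeta\mapsto\sum_{|\alpha|=m}(\xi,\zeta)^{2\alpha}$ has the simple root $\exp(i\pi/(m+1))$. Let $\zeta(\xi)$ be its smooth continuation. Let $\widehat{u^0}(\xi,t)=\chi(\xi)\exp(2\pi i\zeta(\xi)t)$, where $\chi\ge0$ is a nonzero bump function with small support near that point. Then $L_Iu^0=0$, and $\phi=\partial_1^mu^0(\cdot,0)$ satisfies $|\phi|\ge c$ on $[0,1]^n$. Integrating by parts and dividing by powers of $\xi_1$, we see that $u^0$ solves \eqref{neumann} for the identity matrix, with some $g$ as in the statement.

Implicit constants below may depend on the $z_j$ but not on $\nu$. Call an array \emph{negligible} if it vanishes for $t>2t_0$, and if the $L^2(\R^n)$ norm of its slice at height $t$ is $O(1)$ for $t\in\bigcup_{j<J}[t_j,t_j+t_j/\nu]$ and $O(1/\nu)$ for all other~$t$.

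Let $G_j=\rho_{j+1}z_{j+1}-\rho_jz_j$. Since $\E_jG_j=0$, we have $G_j=\sum_{l>j}d_lG_j$. Write $d_lG_j=\partial_{y_l}^mG_{jl}$, where $G_{jl}$ is a smooth periodic function of $y_1,\dots,y_l$. Let $\psi_j=\phi\sum_{l>j}\nu^{-2lm}G_{jl}^\nu$. In $L^2(\R^n)$ we have
\[\nabla^m\psi_j=\phi G_j^\nu e+O(\nu^{-2}),\qquad\nabla^k\psi_j=O((t_j/\nu)^{m-k})\quad\text{for }k\le m.\]
Let $\chi_1$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[\tilde u=u^0+\sum_{j<J}\chi_1\bigl(\nu(t-t_j)/t_j\bigr)\psi_j(x).\]
Note that $\|\partial_1^mu^0(\cdot,t)-\phi\|_2=O(1/\nu)$ for $t\le t_0$. So, up to negligible arrays,
\begin{align*}
\nabla^m\tilde u&=\nabla^mu^0+\phi\,(\rho_{j(t)}z_{j(t)}-1)^\nu e,\\
A_\nu\nabla^m\tilde u&=\nabla^mu^0+\phi\,(\rho_{j(t)}-1)^\nu e=\nabla^mu^0+\sum_{j<J}\1_{t\le t_j}\,q_j\,e,
\end{align*}
where $q_j=\phi\,(\rho_{j+1}-\rho_j)^\nu$. We have $t_j\|\partial_1q_j\|_2=O(1/\nu)$ and
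\[\langle\partial_1^m\varphi,\1_{t\le t_j}q_j\rangle_+
=-\langle\partial_1^{m-1}\varphi(\cdot,0),t_j\partial_1q_j\rangle_{\R^n}-\langle\partial_t\partial_1^{m-1}\varphi,(t_j-t)_+\partial_1q_j\rangle_+.\]
Therefore $\tilde u-u_\nu$ is the energy solution with data $(g',F,0)$, where $\|g'\|_2=O(1/\nu)$ and $F$ is negligible. In particular,
\[\|\1_{t>t_J}F\|_Y^2=O(\nu^{-1}+\nu^{-2}\log\nu),\qquad\|\1_{t\le t_J}F\|_2^2=O(t_J\nu^{-2}).\]

The matrix $A_\nu$ is $t$-independent on each of $J+1$ slabs, so Theorem~\ref{poisson} holds for it with a constant independent of $\nu$. We apply that theorem to the data $(g',\1_{t>t_J}F,0)$, and the energy estimate to $\1_{t\le t_J}F$. This gives
\[\fint_0^{t_J}\|\partial_1^mu_\nu(\cdot,t)-\phi\rho_J^\nu\|_2^2\,dt\to0.\]
Since $t_J\|\nabla(\phi\rho_J^\nu)\|_2\to0$, the function $\sum_{\ell(Q)=t_J}\1_Q|\partial_1^mu_\nu|_Q$ differs from $|\phi|\rho_J^\nu$ by $o(1)$ in $L^2$. This function is at most $N(\nabla^mu_\nu)$. Finally, $\int_0^1G^\nu\,dx_1\to\E G$ for every continuous $G$, as one checks on characters. Take $G=\rho_J^p$.
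\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $i\ge1$, apply Lemmas~\ref{riesz} and~\ref{transfer} with $p_i=1+1/i$ and the modulus $\frac18\min(\omega(2^{-i}h),\eta)$. Note that $|1/z_j-1/z_l|\le4|z_j-z_l|$. We obtain real diagonal matrices $A^i$ with the following properties.
\begin{itemize}
\item $|A^i-I|\le\eta$, and $A^i=I$ for $t$ outside a compact subinterval of $(0,\infty)$.
\item $A^i$ satisfies \eqref{G} with $\omega/2$ and some $\vartheta_i$ with values in $[0,2^{-i}]$.
\item The energy solution $u^i$ with data $g$ has $\|N(\nabla^mu^i)\|_{L^{p_i}([0,1]^n)}>i$.
\end{itemize}
Let $A(X)=I+\sum_i(A^i-I)(X/r_i)$, where the $r_i$ are powers of $2$. Given any numbers $R_i$, we may let $r_i$ decrease so fast that the summands are supported in disjoint closed slabs, and $A(r_iX)=A^i(X)$ for $1/R_i<t<R_i$. Then \eqref{G} holds with $\vartheta(t)=\sum_i\vartheta_i(t/r_i)$, because at most two summands contribute to $A(\cdot,t)-A(\cdot,s)$.

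Let $v^i$ be the energy solution for $A(r_i\,\cdot)$ with data $g$. By the energy estimate, $\|\nabla^m(v^i-u^i)\|_2$ is at most a constant times the $L^2$ norm of $\nabla^mu^i$ outside the slab $1/R_i<t<R_i$. So by Fatou's lemma, if $R_i$ is large enough, then $\|N(\nabla^mv^i)\|_{p}>i$ for all $p\ge p_i$. The ratio $\|N(\nabla^mu)\|_p/\|g\|_p$ is invariant under dyadic dilations. It is therefore unbounded for $A$, for every $p>1$.
\end{proof}

\end{document}
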